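\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ob}{\overline{\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The smooth cases of Lafforgue's compactification]{The smooth cases of Lafforgue's compactification of $\PGL_r^{n+1}/\PGL_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

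\begin{document}

\begin{abstract}
Lafforgue compactified $\PGL_r^{n+1}/\PGL_r$ by a projective scheme that maps to a toric stack of pavings. This morphism was first asserted to be smooth for all $r$ and $n$, and the assertion was later withdrawn. We determine exactly when it is smooth, in every characteristic. In characteristic $0$ this happens if and only if $n\le 2$, or $r\le 2$, or $r=3$ and $n\le 7$. More generally, we answer the same question for the generic thin Schubert cell in the Grassmannian of any graded vector space. In the remaining cases, smoothness is not restored by passing to the main component or to its normalization.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{paving} of the simplex of dimension $n$ and side $r$ is a regular subdivision into base polytopes of integral polymatroids. Pavings index the torus orbits of a toric variety $\cA^{r,n}$. Lafforgue \cite{La99} constructed an equivariant compactification $\Ob^{r,n}$ of $\PGL_r^{n+1}/\PGL_r$, together with a \emph{structure morphism} from $\Ob^{r,n}$ to the quotient stack of $\cA^{r,n}$ by its torus. For $n=1$ this is the wonderful compactification of $\PGL_r$, and for $n=2$ it serves to compactify the Lang isogeny and stacks of shtukas. When the structure morphism is smooth, $\Ob^{r,n}$ is irreducible with toroidal singularities, and its local geometry is determined by the pavings.

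Smoothness was asserted for all $(r,n)$ in \cite{La99} and withdrawn in the erratum \cite{La01}; see also \cite{Fa01}. In \cite{La03}, Lafforgue proves smoothness for $n\le 2$, for $r=2$, and for $(r,n)=(3,3)$. He notes that it fails for $(r,n)=(4,3)$, and that Mn\"ev universality rules it out for $r=3$ and large $n$. We complete the list. Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$, and
\[
 m(2)=6,\qquad m(3)=7,\qquad m(p)=8\quad\text{for } p\ne 2,3 .
\]

\begin{theorem}\label{thm:PGL}
The structure morphism of $\Ob^{r,n}$ is smooth over $k$ if and only if $n\le 2$, or $r\le 2$, or $r=3$ and $n+1\le m(p)$.
\end{theorem}

The quotient $\GL_r^{n+1}/\GL_r$ is an open subset of the Grassmannian of $r$-planes in a sum of $n+1$ spaces of dimension $r$. The construction of \cite{La03} allows summands of arbitrary dimensions, and our proof is an induction in this larger family. Let $E=E_0\oplus\dots\oplus E_n$, with \emph{blocks} $E_\alpha$ of dimensions $r_\alpha\ge1$. Let $N=\dim E$ and $0\le r\le N$. We call $(r;r_0,\dots,r_n)$ a \emph{type}. Denote by $\Ob$ Lafforgue's compactification of the quotient by $\GG_m^{n+1}$ of the open thin Schubert cell of $\Gr(r,E)$. If all $r_\alpha$ equal $1$, then $\Ob$ compactifies the moduli space of $N$ points of $\mathbb{P}^{r-1}$ in linear general position.

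\begin{theorem}\label{thm:main}
Let $\rho=\min(r,N-r)$. The structure morphism of $\Ob$ is smooth if and only if one of the following holds:
\begin{enumerate}
\item $\rho\le 2$;
\item $\rho=3$ and $n+1\le m(p)$;
\item $\rho\ge4$ and $\sum_{\alpha}\min(r_\alpha,2)\le 7$.
\end{enumerate}
\end{theorem}

In particular, for all $a,b,c$ and all $r$, smoothness holds when the block dimensions are $(a,b,c,1)$, $(a,b,1,1,1)$ or $(a,1,1,1,1,1)$. Lafforgue's theorem for three blocks is the case $(a,b,c)$.

The scheme $\Ob$ can be reducible. Its \emph{main component} is the closure of the space being compactified. One might hope that the other components are the only source of trouble, but they are not.

\begin{theorem}\label{thm:negative}
For every type not listed in Theorem \ref{thm:main}, neither the main component of $\Ob$ nor its normalization is smooth over the toric stack.
\end{theorem}

\begin{remark}
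Point configurations in the plane have received the most attention. Keel and Tevelev \cite{KT06} relate $\Ob$ to the Chow quotient of the Grassmannian, and use special plane configurations to obstruct log canonicity. Our obstruction in rank $3$ is of the same kind. Over $\mathbb{C}$, Corey \cite{Co21} and Corey--Luber \cite{CL22} prove that, for at most $8$ points in the plane, the fibers of the structure morphism over the cones of the tropical Grassmannian are smooth; for $6$ points see also \cite{Lu08}. The proof for $8$ points is a computer-assisted enumeration. Our argument uses no computation, covers every paving, and works in every characteristic. Unlike \cite{CL22}, it does not determine which fibers are connected.
\end{remark}

The paper is organized as follows. In \S\ref{sec:setup} we recall the construction, whose fibers are inverse limits of thin Schubert cells. In \S\ref{sec:tools} we give a criterion for smoothness to ascend when one basis vector is added to $E$, and reduce it to a linear system of three-term relations. We bound the solution spaces of these systems in \S\ref{sec:systems}. The criterion can fail for $7$ or $8$ points in the plane. We show in \S\ref{sec:plane} that it fails for all of the points at once only at the Fano and M\"obius--Kantor pavings, and we treat those directly. The obstructions are constructed in \S\ref{sec:obstructions}, and the proofs are completed in \S\ref{sec:proofs}.

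\section{Pavings and glued thin Schubert cells}\label{sec:setup}

The cases $r=0$ and $r=N$ are trivial, so assume $0<r<N$.

\subsection{Pavings}
Let $\eps_0,\dots,\eps_n$ be the standard basis of $\Z^{n+1}$, write $|i|=\sum i_\alpha$, and set
\[
 S=\{\,i\in\Z^{n+1} : 0\le i_\alpha\le r_\alpha,\ |i|=r\,\}.
\]
A \emph{root} is a vector $\eps_\alpha-\eps_\beta$ with $\alpha\neq\beta$. A \emph{base polytope} is a lattice polytope whose edges are parallel to roots. We use three standard facts of polymatroid theory \cite{Mu03,Sc03}.
\begin{itemize}
\item[(P1)] A nonempty intersection of a base polytope with an integral box is a base polytope.
\item[(P2)] If $Q$ is a base polytope, every lattice point of $2Q$ is a sum of two lattice points of $Q$.
\item[(P3)] Let $\pi$ be the linear map that sums the coordinates in each part of a partition of the index set. If $Q$ is a base polytope, a nonempty intersection of $\pi^{-1}(Q)$ with an integral box is a base polytope.
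\end{itemize}

The \emph{cells} of a function $\varphi:S\to\R$ are the subsets of $S$ on which $\varphi-\ell$ attains its minimum, as $\ell$ runs over linear functions. We call $\varphi$ \emph{admissible} if each cell is the set of all lattice points of a base polytope. The collection $\sP$ of cells is then the \emph{paving} of $\varphi$. By (P1), the function
\[
 g(i)=\textstyle\sum_\alpha i_\alpha^2
\]
is admissible. Its paving, the \emph{cube paving}, is cut out by the hyperplanes $i_\alpha\in\Z$. For small $\varepsilon>0$, the cells of $\varphi+\varepsilon\psi$ are obtained by subdividing each cell of $\varphi$ according to $\psi$ \cite[Chapter 2]{DRS10}.

Let $H_\sP$ be the monoid of all $h\in\Z^S$ such that $\sum h_i\,i=0$ and $\langle h,\varphi\rangle\ge0$ for every $\varphi$ with paving $\sP$. The affine toric varieties $\cA_\sP=\Spec k[t^h:h\in H_\sP]$ glue to a toric variety $\cA$, on which $\GG_m^S$ acts with a dense orbit $\cA_\emptyset$. The closed orbit of $\cA_\sP$ has a distinguished point $t_\sP$. At this point $t^h=1$ if $\langle h,\varphi\rangle=0$, and $t^h=0$ otherwise.

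\subsection{Lafforgue's schemes}
We have $\Lambda^rE=\bigoplus_{i\in S}\Lambda^iE$, where $\Lambda^iE=\bigotimes_\alpha\Lambda^{i_\alpha}E_\alpha$. Choose a basis $e_{\alpha,1},\dots,e_{\alpha,r_\alpha}$ of each block. An element $x=\sum x_i$ of $\Lambda^rE$ has coordinates $x_I$, where $I$ runs over sets of $r$ basis vectors, and each $I$ has a multidegree $i(I)\in S$.

The Pl\"ucker ideal is generated by quadrics $\sum c_{IJ}\,x_Ix_J$ that are homogeneous in each basis vector. For such a quadric, $i(I)+i(J)$ is constant. By (P2) it equals $i_1+i_2$ for two points $i_1,i_2$ in a common cell of $\sP$. Let $[i]$ denote the basis vector of $\Z^S$ indexed by $i$. The scheme
\[
 \Omega_\sP\subset\cA_\sP\times\prod_{i\in S}(\Lambda^iE\setminus0)
\]
is defined by the equations
\begin{equation}\label{eq:twisted}
 \sum c_{IJ}\;t^{[i(I)]+[i(J)]-[i_1]-[i_2]}\;x_Ix_J=0 .
\end{equation}
Another choice of $i_1,i_2$ multiplies the equation by a unit. The $\Omega_\sP$ glue to a scheme $\Omega\to\cA$. It carries an action of $\prod\GL(E_\alpha)$, and an action of $\GG_m^S$ given by $\lambda\cdot(t,x)=(\lambda t,(\lambda_i^{-1}x_i))$. The latter is free with quotient $\Ob$. So the structure morphism is smooth if and only if $\Omega\to\cA$ is smooth. In that case we say that \emph{the type is smooth}. Taking annihilators identifies the construction for $(r,E)$ with the one for $(N-r,E^*)$; we refer to this as \emph{duality}.

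Over the class of $\lambda\in\GG_m^S$ in $\cA_\emptyset$, the equations say that $\sum\lambda_ix_i$ is decomposable. At $t_\sP$, Formula \eqref{eq:twisted} retains the terms for which $i(I)$ and $i(J)$ lie in a common cell. So the equations at $t_\sP$ say that
\begin{equation}\label{eq:glued}
 x_C:=\sum_{i\in C}x_i\quad\text{is decomposable for every cell } C \text{ of }\sP .
\end{equation}
That is, the fiber is Lafforgue's scheme of glued thin Schubert cells, up to a scalar factor $\GG_m$ \cite[Chapter II]{La03}.

\begin{remark}
Smoothness depends only on these fibers, and not on the particular equations. Suppose two equivariant closed subschemes have the same fibers and one of them is smooth over $\cA$. The smooth one is the closure of its part over $\cA_\emptyset$, so it is contained in the other. A closed immersion from a flat scheme is an isomorphism as soon as it is one on fibers.
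\end{remark}

\subsection{Leading coordinates}
For $i\in S$, let $I(i)=\{e_{\alpha,j}:j\le i_\alpha\}$. We call $f_i=x_{I(i)}$ a \emph{leading coordinate} of $x$. These are the familiar minors attached to a configuration of decorated flags, as in \cite{FG06}. For any $x$ with all $x_i\ne0$, a general choice of bases makes all leading coordinates nonzero.

An \emph{octahedron} is a subset of $S$ consisting of the six points $b+\eps_\alpha+\eps_\beta$, where $\{\alpha,\beta\}$ runs over the pairs in a set of four indices. It carries a Pl\"ucker quadric in the leading coordinates,
\begin{equation}\label{eq:oct}
 \pm f_{b+\eps_\alpha+\eps_\beta}f_{b+\eps_\gamma+\eps_\delta}
 \pm f_{b+\eps_\alpha+\eps_\gamma}f_{b+\eps_\beta+\eps_\delta}
 \pm f_{b+\eps_\alpha+\eps_\delta}f_{b+\eps_\beta+\eps_\gamma}.
\end{equation}
Its terms correspond to the three \emph{diagonals} of the octahedron. The \emph{weight} of a diagonal is the sum of the values of $\varphi$ at its two ends. If $\sP$ refines the cube paving, then each octahedron is a union of cells, and the equation at $t_\sP$ retains exactly the terms of minimal weight.

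\section{Adding one basis vector}\label{sec:tools}

\subsection{Monomial points}
Call a $k$-point $(t_\sP,x)$ of $\Omega$ \emph{monomial} if $\sP$ refines the cube paving and the only nonzero coordinates of $x$ are the leading ones. At such a point, at least two diagonals of each octahedron have minimal weight, since no $f_i$ vanishes. Moreover, any two points of $S$ that differ by a root form a cell, because they do so in the cube paving.

\begin{lemma}\label{lem:monomial}
If $\Omega\to\cA$ is smooth at every monomial point, then it is smooth.
\end{lemma}

\begin{proof}
The non-smooth locus is closed and invariant under both group actions. If it is nonempty, it therefore contains a point $(t_\sP,x)$ whose leading coordinates are all nonzero. Let $s\in\GG_m$ scale $e_{\alpha,j}$ by $s^{2j-1}$, and then apply the element $s^g$ of $\GG_m^S$. This fixes the leading coordinates, multiplies every other coordinate by a positive power of $s$, and moves $t_\sP$ to $s^gt_\sP$.

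Let $\varphi$ have paving $\sP$. By (P1), $\varphi+\varepsilon g$ is admissible for small $\varepsilon>0$, and its paving $\sP^+$ is the common refinement of $\sP$ and the cube paving. As $s\to0$, the point $s^gt_\sP$ tends to $t_{\sP^+}$. So the non-smooth locus contains a monomial point.
\end{proof}

\subsection{Deletion}\label{sec:deletion}
Fix a monomial point $(t_\sP,x)$ and a block $\alpha$, and put $e=e_{\alpha,r_\alpha}$. Let $E'$ be the span of the other basis vectors, with the block $\alpha$ discarded if $r_\alpha=1$. We mark the objects attached to $(r,E')$ with a prime, so $S'=\{i\in S:i_\alpha<r_\alpha\}$. The polytope $\conv S'$ is a union of cells of $\sP$. They form a paving $\sP'$ with $H_{\sP'}\subset H_\sP$. Set
\[
 B=\Omega'_{\sP'}\times_{\cA'_{\sP'}}\cA_\sP .
\]

Write elements of $\Lambda^rE$ as $x'+e\wedge y$, with $x'\in\Lambda^rE'$ and $y\in\Lambda^{r-1}E'$. Each equation \eqref{eq:twisted} has degree $0$, $1$ or $2$ in $y$. Those of degree $0$ define $B$, so a neighborhood of our point in $\Omega$ is locally closed in $B\times\Lambda^{r-1}E'$. Those of degree $1$ form a linear system with coefficients in $\mathcal{O}_B$. Let $\cL\subset\Lambda^{r-1}E'$ be its solution space at the image $b\in B$ of our point.

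\begin{proposition}\label{prop:deletion}
If $\Omega'\to\cA'$ is smooth and $\dim\cL\le r$, then $\Omega\to\cA$ is smooth at $(t_\sP,x)$.
\end{proposition}

\begin{proof}
The scheme $B$ is smooth over $\cA_\sP$. So it is reduced, and its part $B_\emptyset$ over $\cA_\emptyset$ is dense. At a point of $B_\emptyset$, after rescaling by $\GG_m^S$, the vector $x'$ is the Pl\"ucker vector of an $r$-plane $F$. Then $x'+e\wedge y$ is decomposable for every $y$ in the $r$-dimensional space $\Lambda^{r-1}F$, so these $y$ satisfy all of the equations.

By semicontinuity, the linear system has corank at least $r$ on all of $B$, and at most $r$ near $b$. Since $B$ is reduced, its solutions form a vector bundle of rank $r$ near $b$. The equations of degree $2$ vanish on this bundle over $B_\emptyset$, hence everywhere. So near our point $\Omega$ is an open subscheme of a vector bundle over $B$.
\end{proof}

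\subsection{Reduction to three-term relations}\label{sec:reduction}
Suppose first that $r_\alpha\le r$, so that the \emph{top layer} $S\setminus S'$ is nonempty. For $\beta\ne\alpha$, the minimum of $i_\beta$ on the top layer is $l_\beta=\max(0,r_\beta-N+r)$. Subtracting these minima identifies the top layer with
\[
 D=\{\,(j_\beta)_{\beta\ne\alpha} : 0\le j_\beta\le c_\beta,\ |j|=s\,\},\qquad c_\beta=r_\beta-l_\beta,\quad s=r-r_\alpha-\sum_{\beta\ne\alpha}l_\beta .
\]
Here $1\le c_\beta\le r_\beta$, and each coordinate takes the value $0$ somewhere on $D$.

A \emph{triangle} of $D$ is a subset $\{j+\eps_\beta,\,j+\eps_\gamma,\,j+\eps_\delta\}$ with $\beta,\gamma,\delta$ distinct. It is a face of an octahedron whose other three vertices lie in $S'$. The equation of this octahedron at $b$ is a linear relation among the three leading coordinates indexed by the triangle. Let $V\subset k^D$ be the solution space of all these relations, and let $u_j\in V^*$, $j\in D$, be the coordinate functions. The leading coordinates of $x$ give an element of $V$ with no zero entry. Hence:
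\begin{itemize}
\item[$(*)$] The $u_j$ are nonzero and span $V^*$. The three $u_j$ of each triangle satisfy a linear relation with at least two nonzero coefficients.
\end{itemize}

\begin{proposition}\label{prop:reduction}
We have $\dim\cL\le r$ if $r_\alpha>r$, or if $r_\alpha\le r$ and $\dim V\le s+1$.
\end{proposition}

\begin{proof}
Let $y\in\cL$, and write $y=\sum_{i\in S}y_i$ with $e\wedge y_i\in\Lambda^iE$. Let $C$ be a cell meeting $S'$. The nonzero vector $x'_C$ is the Pl\"ucker vector of an $r$-plane $F_C\subset E'$. The equations of degree $1$ include $(\iota_\xi y_C)\wedge x'_C=0$ for all $\xi\in\Lambda^{r-2}E'^*$, where $\iota$ denotes contraction. Therefore
\begin{equation}\label{eq:cell}
 y_C\in\Lambda^{r-1}F_C,\qquad\text{that is,}\qquad y_C=\iota_vx'_C\ \text{ for some } v\in F_C^* .
\end{equation}
We apply this to vertices and edges.

First let $i\in S'$. The plane $F_{\{i\}}$ is spanned by $I(i)$. Comparing multidegrees in \eqref{eq:cell} gives
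\[
 y_i=\sum_{j\le i_\alpha}\lambda_j(i)\,\iota_{e_{\alpha,j}^*}x'_i
\]
for some scalars $\lambda_j(i)$. Suppose that $i,i'\in S'$ differ by a root and $j\le\min(i_\alpha,i'_\alpha)$. Then $e_{\alpha,j}\in F_{\{i,i'\}}$, and \eqref{eq:cell} gives $\lambda_j(i)=v(e_{\alpha,j})=\lambda_j(i')$. The set $\{i\in S':i_\alpha\ge j\}$ is connected by root steps. So $\lambda_j(i)$ does not depend on $i$, and the $y_i$ with $i\in S'$ are determined by at most $\min(r_\alpha-1,r)$ scalars. This settles the case $r_\alpha>r$.

Now let $i$ lie in the top layer. Since $r<N$, there is a block $\beta$ with $i_\beta<r_\beta$. For each such $\beta$, the point $i'=i-\eps_\alpha+\eps_\beta$ lies in $S'$. Applied to the edge $\{i,i'\}$, Formula \eqref{eq:cell} shows that $y_i$ involves only basis vectors from $I(i')$. If there are two such blocks, then only the leading coordinate of $e\wedge y_i$ can be nonzero. If there is exactly one, then $i$ is determined by $\beta$ and $i_\beta=l_\beta$. In that case $e\wedge y_i$ has at most $l_\beta$ coordinates besides the leading one.

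The leading coordinates of the top layer form an element of $V$. So
\[
 \dim\cL\le(r_\alpha-1)+\sum_{\beta\ne\alpha}l_\beta+\dim V=r-(s+1)+\dim V. \qedhere
\]
\end{proof}

\section{Bounds for systems of three-term relations}\label{sec:systems}

This section uses only Property $(*)$.

\subsection{Systems indexed by pairs}
Suppose that $s=2$ and all $c_\beta$ equal $1$. The coordinate functions $u_{ab}$ are then indexed by pairs, and the triangles are the sets $\{ab,ac,ad\}$.

\begin{lemma}\label{lem:pairs}
If $\dim V\ge4$, there are a one-dimensional subspace $\Pi\subset V^*$ and at least three disjoint sets of indices, called \emph{classes}, with the following properties.
\begin{enumerate}
\item We have $u_{ab}\in\Pi$ unless $a$ and $b$ lie in the same class.
\item For each $a$ in a class, there is a $b$ in the same class with $u_{ab}\notin\Pi$.
\end{enumerate}
In particular, each class has at least $2$ elements, and there are at least $6$ indices.
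\end{lemma}

\begin{proof}
Let $L_a$ be the span of the $u_{ab}$ with $b\ne a$. Any three of these are dependent, so $\dim L_a\le2$. Also $0\ne u_{ab}\in L_a\cap L_b$. Thus a one-dimensional $L_a$ is contained in every $L_b$, and the two-dimensional ones span $V^*$. In $\mathbb{P}(V^*)$ the latter are pairwise meeting lines that are not coplanar. So they pass through a common point $\Pi$, and at least three of them are distinct. Every one-dimensional $L_a$ equals $\Pi$.

Group the indices $a$ with $\dim L_a=2$ into classes according to the space $L_a$. If $u_{ab}\notin\Pi$, then $L_a=\Pi+ku_{ab}=L_b$. This gives (1) and (2).
\end{proof}

\subsection{Small systems}

\begin{proposition}\label{prop:small}
If $s\le1$, or if $\sum_{\beta\ne\alpha}\min(r_\beta,2)\le5$, then $\dim V\le s+1$.
\end{proposition}

\begin{proof}
If $s=0$, then $D$ is a point. If $s=1$, then any three $u_j$ are dependent. So assume $s\ge2$. Since each coordinate vanishes somewhere on $D$, there are at least two coordinates. Up to order, $(c_\beta)$ has one of the following four forms.

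\textbf{Case 1}: $(b,c)$. Then $D$ has at most $s+1$ points.

\textbf{Case 2}: $(b,c,1)$. At most $s$ points of $D$ have last coordinate $1$. Those with last coordinate $0$ form a path, say with $q\ge1$ vertices. Each of its $q-1$ edges lies in a triangle, and these triangles have distinct third vertices. A linear dependence among their relations can therefore involve only relations in which the third vertex has coefficient zero. By $(*)$, such a relation has nonzero coefficients at both ends of its edge, and relations of this kind along a path are independent. So $\dim V\le s+q-(q-1)$.

\textbf{Case 3}: $(b,1,1,1)$. Then $s\le3$. Index a point of $D$ by the subset $J\subset\{1,2,3\}$ on which its last three coordinates equal $1$. If $s=3$ and $b=1$, then $D$ has $4$ points. Otherwise $u_1,u_2,u_3$ all occur. Together with $u_\emptyset$, if it occurs, they span a space $W$ of dimension at most $2$, because any three of them form a triangle. For $\{i,j,l\}=\{1,2,3\}$, the triangle $u_i,u_{ij},u_{il}$ shows that $u_{ij}$ and $u_{il}$ are dependent modulo $W$. So $u_{12},u_{13},u_{23}$ add at most $1$ to the dimension. The only other coordinate is $u_{123}$, and it occurs only if $s=3$.

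\textbf{Case 4}: $(1,1,1,1,1)$. Then $s\le4$. If $s=4$, then $D$ has $5$ points. If $s=2$, apply Lemma \ref{lem:pairs}. If $s=3$, take complements to index the $u_j$ by the edges of the complete graph $K_5$. The triangles of $D$ become the triangles of the graph. Start with one vertex and add the other four one at a time. Any two new edges are dependent modulo the span of the old ones, so each vertex adds at most $1$ to the dimension.
\end{proof}

\section{Seven and eight points in the plane}\label{sec:plane}

In this section the type is $(3;1,\dots,1)$, with $m\in\{7,8\}$ blocks, which we call \emph{elements}. Then $S$ is the set of triples of elements, and cells are sets of bases of matroids. Fix a monomial point $(t_\sP,x)$ and a function $w$ with paving $\sP$. An octahedron is given by a \emph{center} $a$ and four other elements $b,c,d,d'$. Its diagonals have weights
\[
 w_{abc}+w_{add'},\qquad w_{abd}+w_{acd'},\qquad w_{abd'}+w_{acd}.
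\]
The minimum is attained at least twice. We call the octahedron \emph{split} if it is attained exactly twice.

Deleting an element $e$ gives a space $V$ with $s=2$, as in Lemma \ref{lem:pairs}. We call $e$ \emph{bad} if $\dim V\ge4$.

\subsection{Peaks}
A triple $T$ is a \emph{peak} if, in every octahedron containing $T$, the diagonal through $T$ does not have minimal weight. We use the same term for the restriction of $w$ to the triples in a subset of the elements. A peak remains a peak in any restriction that contains it. Two distinct peaks never share two elements, since they would lie on different diagonals of one octahedron.

\begin{lemma}\label{lem:peak}
Let $e$ be bad, and use the notation of Lemma \ref{lem:pairs}. Suppose $u_{ab}\notin\Pi$, and let $R$ be the set of elements other than $e$ that lie outside the class of $a$ and $b$. Then $abe$ is a peak of the restriction of $w$ to $\{a,b,e\}\cup R$.
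\end{lemma}

\begin{proof}
Let $c,d\in R$ be distinct. Since $u_{ac},u_{ad}\in\Pi$, the coefficient of $u_{ab}$ vanishes in the relation of the triangle $\{ab,ac,ad\}$. This means that
\begin{equation}\label{eq:peak}
 w_{abe}+w_{acd}>w_{ace}+w_{abd}=w_{ade}+w_{abc}.
\end{equation}
The same holds with $a$ and $b$ exchanged. It remains to treat the octahedra with center $e$.

By the equalities in \eqref{eq:peak}, neither $w_{ace}-w_{abc}$ nor $w_{bce}-w_{abc}$ depends on $c\in R$. After adding a linear function to $w$, we may therefore assume that $w_{abe}=0$ and that $w_{abc}=w_{ace}=w_{bce}=0$ for all $c\in R$. The inequalities then give $w_{acd}>0$ and $w_{bcd}>0$. The octahedron with center $c$ on $a,b,d,e$ has weights $w_{cde}$, $w_{bcd}$, $w_{acd}$, so $w_{cde}>0$. The octahedron with center $e$ on $a,b,c,d$ has weights $w_{cde},0,0$, and the first belongs to the diagonal through $abe$.
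\end{proof}

\begin{proposition}\label{prop:three}
If every element is bad, then every element lies in exactly three peaks.
\end{proposition}

\begin{proof}
No element lies in more than three peaks, as $m\le8$. By Lemma \ref{lem:peak}, a class of size $2$ for $e$ forms a peak together with $e$. This proves the claim for $m=7$. For $m=8$, it shows that every element lies in at least two peaks.

Suppose that $e$ lies in exactly two peaks. Its classes are then $\{1,2\}$, $\{3,4\}$ and $\{a,b,c\}$, in suitable notation, and its peaks are $e12$ and $e34$. By Lemma \ref{lem:pairs}(2) we may assume $u_{ab},u_{ac}\notin\Pi$. Let $R=\{1,2,3,4\}$. By Lemma \ref{lem:peak}, $abe$ is a peak after removing $c$, and $ace$ is a peak after removing $b$. Hence no triple $abz$ or $acz$ with $z\in R$ is a peak.

We claim that $abc$ is a peak. Suppose not. Then each peak through $a$ consists of $a$ and one of the pairs $13,24,14,23$. We may assume that $a13$ and $a24$ are peaks. At most one peak contains both $b$ and $c$. So each of $b,c$ forms a peak with one of the remaining pairs $14,23$, and each needs a further peak, which must be $bcz$ for some $z\in R$. But $z$ lies in $14$ or $23$, so $bcz$ shares two elements with another peak. This proves the claim.

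Thus, \emph{if an element lies in exactly two peaks, then the three elements outside those peaks form a peak.} Now each of $a,b,c$ lies in a peak other than $abc$, and any such peak uses one of the four pairs $13,24,14,23$. So one of $a,b,c$ lies in exactly one such peak, say with the pair $13$. Applying the italicized statement to this element shows that $e24$ is a peak. This is a contradiction.
\end{proof}

So if every element is bad, the peaks are the lines of an $(m_3)$ configuration. There is only one for each $m\in\{7,8\}$ \cite[Chapter 2]{Gr09}. For $m=7$ it is the Fano plane. For $m=8$ it is the M\"obius--Kantor configuration, formed by the nonzero points of $\F_3^2$ and the affine lines that miss the origin.

\subsection{The two exceptional pavings}

\begin{proposition}\label{prop:central}
If every element is bad, then the triples that are not peaks form a maximal cell $C$ of $\sP$.
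\end{proposition}

\begin{proof}
We first show that every split octahedron contains a peak. For the Fano plane, every octahedron does. For the M\"obius--Kantor configuration, take the center to be $a=(1,0)$, and put $\bar a=-a$. An octahedron with center $a$ and no peak is formed by $\bar a$ and by one point on each of the three lines through $a$. These lines have directions $(\sigma,1)$ with $\sigma\in\F_3$. Let $\kappa_a(\sigma)$ be the weight of the diagonal that pairs $\bar a$ with the point in direction $(\sigma,1)$.

If $abb'$ is a peak, then $w_{abd}-w_{ab'd}$ does not depend on $d\notin\{a,b,b'\}$. So, up to an additive constant, the function $\kappa_a$ does not depend on the choice of the three points. Define $\kappa_{\bar a}$ in the same way. Now choose the three points $b,c,d$ on the line $\{(z,1):z\in\F_3\}$, for both centers. The weights to be compared are $w_{a\bar ab}+w_{acd}$ and $w_{a\bar ab}+w_{\bar acd}$. Since $bcd$ is a peak, their difference does not depend on which of the three points is called $b$. So $\kappa_a(\sigma)-\kappa_{\bar a}(\sigma+2)$ is constant. The line $\{(z,-1):z\in\F_3\}$ shows in the same way that $\kappa_a(\sigma)-\kappa_{\bar a}(\sigma-2)$ is constant. Hence $\kappa_a(\sigma+1)-\kappa_a(\sigma)$ is a real constant, and summing over $\F_3$ shows that it is $0$. So the octahedron is not split.

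Next consider a cell of codimension one that does not lie in the boundary of $\conv S$. Its matroid has two connected components and no loops or coloops. So it is the sum of a rank-one matroid on at least two elements and a rank-two matroid $M$ with at least three parallel classes. Take $b,b'$ in the first summand and $a,c,c'$ in distinct parallel classes of $M$. The cell meets the octahedron with center $a$ on $b,b',c,c'$ in a square. So this octahedron is split, and one of $abb'$, $acc'$ is a peak. If $acc'$ is not a peak, then $abb'$ and, by symmetry, $cbb'$ are both peaks, which is impossible. So every such triple $acc'$ is a peak. Since peaks do not share two elements, $M$ has exactly three elements, and they form a peak $T$. The cell lies in the hyperplane $\sum_{a\in T}i_a=2$.

It follows that all triples satisfying $\sum_{a\in T}i_a\le2$ for every peak $T$ lie in one maximal cell $C$. These are the triples that are not peaks. Finally, each peak lies in an octahedron with no other peak. This octahedron is split, so it is not contained in $C$. Hence no peak lies in $C$.
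\end{proof}

\begin{proposition}\label{prop:exceptional}
Suppose that $m\le m(p)$ and every element is bad. Then $m=8$, and $\Omega\to\cA$ is smooth at $(t_\sP,x)$.
\end{proposition}

\begin{proof}
By \eqref{eq:glued} and Proposition \ref{prop:central}, the vector $x_C$ realizes the configuration over $k$, with no further collinear triples. The Fano plane is realizable only for $p=2$. So $m=8$ and $p\ne2,3$.

We use the coordinates of \cite[\S4.2]{CL22}. The lines are $126$, $145$, $178$, $235$, $248$, $347$, $368$, $567$. Take the points $1,2,3,4$ to be the standard frame. The seven lines other than $178$ cut out, scheme-theoretically, the configurations
\begin{equation}\label{eq:MK}
 5=(0,1,1),\quad 6=(1,z,0),\quad 7=(1,1,1-z),\quad 8=(1,z,1),
\end{equation}
and the line $178$ imposes $z^2-z+1=0$. As $p\ne3$, the eight equations define a reduced finite scheme in a space of dimension $8$. So the Pl\"ucker coordinates $P_T$ of the eight peaks have independent differentials at $x_C$ on the affine cone over $\Gr(3,E)$.

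The edges of $\conv C$ are roots that span the root space, so $C$ and $S$ generate the same lattice. Choose a linear section $\theta$ of the map from $\Z^C$ onto this lattice, and set $h_I=[I]-\theta(I)$. Then $\langle h_I,w\rangle$ is the height of $w_I$ above the linear function that agrees with $w$ on $C$. So $h_I\in H_\sP$. The function $t^{h_I}$ is a unit for $I\in C$, and vanishes at $t_\sP$ when $I$ is a peak.

Let $Z$ be the scheme of pairs $(t,x)$, with all $x_I\neq 0$, for which the vector with coordinates $P_I=t^{h_I}x_I$ is decomposable. Its equations are monomial multiples of \eqref{eq:twisted}. So $\Omega_\sP$ is a closed subscheme of $Z$, and they agree over $\cA_\emptyset$. We may use $t$, $P$ and the eight $x_T$ as coordinates on $Z$. Then $Z$ is defined by the eight equations $P_T=t^{h_T}x_T$, with $P$ in an open subset of the cone over $\Gr(3,E)$. By the Jacobian criterion, $Z\to\cA_\sP$ is smooth at our point. Near it, $Z$ is reduced and its part over $\cA_\emptyset$ is dense, so $Z=\Omega_\sP$ there.
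\end{proof}

\section{Obstructions to smoothness}\label{sec:obstructions}

\subsection{Obstructing pairs}
Let $K=k((\tau))$. A function $\varphi:S\to\Z$ is \emph{realizable} if there is a decomposable $x\in\Lambda^rE\otimes K$ such that, for each $i$, the least valuation of a coordinate of $x_i$ is $\varphi(i)$. Such a function is admissible. Indeed, each of its cells is the support of a decomposable vector over $k$, obtained from $x$ as a limit, and such supports are the lattice points of base polytopes \cite[Chapter I]{La03}. An \emph{obstructing pair} consists of two functions $S\to\Z$ with the same paving, of which the first is realizable and the second is not.

\begin{lemma}\label{lem:obstruct}
If there is an obstructing pair, then none of $\Omega$, its main component, and the normalization of its main component is smooth over $\cA$.
\end{lemma}

\begin{proof}
Let $(\varphi,\varphi')$ be the pair, $\sP$ its paving, and $X$ one of the three schemes. The assignments $t^h\mapsto\tau^{\langle h,\varphi\rangle}$ and $t^h\mapsto\tau^{\langle h,\varphi'\rangle}$ define two arcs $\Spec k[[\tau]]\to\cA_\sP$ through $t_\sP$. If $x$ realizes $\varphi$, then $(\tau^{-\varphi(i)}x_i)$ lifts the first arc to $\Omega$. The generic point of this lift lies over $\cA_\emptyset$, so it lifts to $X$ by the valuative criterion. In particular, $X$ has a $k$-point over $t_\sP$. If $X\to\cA$ were smooth, the second arc would lift by Hensel's lemma. The generic point of the lift would give a realization of $\varphi'$.
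\end{proof}

Call $\psi:S\to\Z$ \emph{flag realizable} if there is a decomposable $x$ over $K$ whose leading coordinates $f_i$ have valuations $\psi(i)$.

\begin{lemma}\label{lem:flags}
Suppose that $\psi,\psi':S\to\Z$ induce the same subdivision on each cell of the cube paving, and that $\psi$ is flag realizable while $\psi'$ is not. Then $(\psi+Mg,\psi'+Mg)$ is an obstructing pair for all large integers $M$.
\end{lemma}

\begin{proof}
For large $M$ the two functions have the same cells. Scaling $e_{\alpha,j}$ by $\tau^{M(2j-1)}$ raises the valuation of $f_i$ by $Mg(i)$. It raises the valuations of the other coordinates of $x_i$ by at least $Mg(i)+2M$. So $\psi+Mg$ is realizable for large $M$. Suppose $x$ realizes $\psi'+Mg$. After a general change of bases over $k$, its leading coordinates have valuations $\psi'+Mg$. The inverse scaling then shows that $\psi'$ is flag realizable, a contradiction.
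\end{proof}

\begin{lemma}\label{lem:merge}
Suppose that merging some of the blocks gives a type with an obstructing pair. Then the original type has one.
\end{lemma}

\begin{proof}
Let $\pi:S\to\bar S$ be the surjection that sums the merged coordinates, and let $\varphi$ be admissible on $\bar S$. By (P3), the preimages in $\conv S$ of the polytopes of its paving are base polytopes. So $\varphi\circ\pi$ is admissible, and its maximal cells are the preimages of those of $\varphi$. A realization of $\varphi\circ\pi$ realizes $\varphi$. Conversely, a realization of $\varphi$ realizes $\varphi\circ\pi$ after a general $k$-linear automorphism of each merged block. So composition with $\pi$ preserves obstructing pairs.
\end{proof}

\subsection{Rank three}

\begin{proposition}\label{prop:neg3}
If $r=3$ and $n+1>m(p)$, there is an obstructing pair.
\end{proposition}

\begin{proof}
We first choose a configuration of $m(p)+1$ points over $k$, with three-point lines, and one of its lines $T_0$. We require that, at every realization, the differential $dP_{T_0}$ be a linear combination of the $dP_T$ for the other lines $T$.
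\begin{itemize}
\item For $p=2$, take the Fano plane. Once a quadrangle is fixed, its six sides determine the three remaining points transversally. Let $T_0$ be the seventh line.
\item For $p=3$, take the M\"obius--Kantor configuration and $T_0=178$. Along the curve \eqref{eq:MK} we have $P_{T_0}=(z+1)^2$.
\item For $p\ne2,3$, take the Hesse configuration of the nine flexes of a smooth cubic, which is the affine plane over $\F_3$. Eight of its points form a M\"obius--Kantor configuration, which is cut out transversally by its eight lines, as in Proposition \ref{prop:exceptional}. Two more lines determine the ninth point transversally. Let $T_0$ be a third line through it.
\end{itemize}
Add general points to obtain $n+1$ points, and regard the lines as elements of $S$. Let $\psi$ equal $1$ on every line and $0$ elsewhere. Let $\psi'$ equal $1$ on $T_0$, $2$ on the other lines, and $0$ elsewhere.

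Each cell of the cube paving is a hypersimplex, and no two lines differ by a root. So on each cell that is not a simplex, both functions simply cut off the vertices that are lines. They induce the same subdivisions.

To see that $\psi$ is flag realizable, form a $3\times N$ matrix in which the first column of the block $\alpha$ represents the point $\alpha$, and all other columns are general. The leading minors that vanish are exactly those of the lines. Adding $\tau$ times a general matrix gives each of them valuation $1$.

Suppose that $\psi'$ is flag realizable. The first columns of the first $m(p)+1$ blocks form a matrix whose maximal minors have valuations $\psi'$. After multiplying on the left by the inverse of a submatrix with unit determinant, it has the form $A_0+\tau A_1+\cdots$, where $A_0$ realizes the configuration. At $A_0$ we have $dP_T(A_1)=0$ for $T\ne T_0$ and $dP_{T_0}(A_1)\ne0$. This contradicts the choice of $T_0$. Now apply Lemma \ref{lem:flags}.
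\end{proof}

\subsection{Higher rank}
The smallest case of the next proposition with all $r_\alpha=r$ is $\PGL_4^4/\PGL_4$, where the failure of smoothness for $\Ob$ is recorded in \cite{La03}.

\begin{proposition}\label{prop:neg4}
If $4\le r\le N-4$ and $\sum\min(r_\alpha,2)\ge8$, there is an obstructing pair.
\end{proposition}

\begin{proof}
The blocks can be merged into four blocks of dimension at least $2$. By Lemma \ref{lem:merge}, we may assume that $n=3$ and all $r_\alpha\ge2$. Let $z$ be a vertex of the nonempty lattice polytope $\{1\le z_\alpha\le r_\alpha-1,\ |z|=r\}$. At least three coordinates of $z$ attain one of their bounds. After relabeling, either $z_2=z_3=1$, or $z_0=r_0-1$ and $z_1=r_1-1$. In both cases the point
\[
 z'=z+\eps_0+\eps_1-\eps_2-\eps_3\in S
\]
lies in exactly one octahedron, where it is opposite to $z$.

Let $\psi(z)=2$, and let $\psi$ vanish elsewhere. Let $\psi'$ agree with $\psi$, except that $\psi'(z')=-1$. The maximal cells of the cube paving are tetrahedra and octahedra. In each octahedron, the diagonals of minimal weight are the same for $\psi$ and $\psi'$. So the two functions induce the same subdivisions. To see that $\psi$ is flag realizable, take an $r\times N$ matrix over $k$ whose only vanishing maximal minor is the one indexed by $I(z)$, and add $\tau^2$ times a general matrix.

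Suppose that $\psi'$ is flag realizable, with leading coordinates $f_i$. For $\alpha\ne\beta$, the element $y_{\alpha\beta}=f_{z+\eps_\alpha-\eps_\beta}$ is a unit of $k[[\tau]]$. For each even permutation $(\alpha,\beta,\gamma,\delta)$ of $(0,1,2,3)$, set
\[
 \mu_{\alpha\beta}=\frac{y_{\alpha\gamma}\,y_{\beta\delta}}{y_{\alpha\delta}\,y_{\beta\gamma}} .
\]
This depends only on the unordered pair $\{\alpha,\beta\}$. Each $y_{\alpha\gamma}$ occurs in one numerator and one denominator, so the product of the six $\mu_{\alpha\beta}$ is $1$. On the other hand, the relations \eqref{eq:oct} of the six octahedra containing $z$ give
\[
 \mu_{\alpha\beta}=\pm1\pm\frac{f_z\,f_{z+\eps_\alpha+\eps_\beta-\eps_\gamma-\eps_\delta}}{y_{\alpha\delta}\,y_{\beta\gamma}} .
\]
The last fraction has valuation $1$ for $\{\alpha,\beta\}=\{0,1\}$, and valuation $2$ for the other five pairs. So the coefficient of $\tau$ in the product is nonzero, a contradiction. Now apply Lemma \ref{lem:flags}.
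\end{proof}

\section{Proofs of Theorems \ref{thm:PGL}, \ref{thm:main} and \ref{thm:negative}}\label{sec:proofs}

\begin{proof}[Proofs of Theorems \ref{thm:main} and \ref{thm:negative}]
By duality we may assume $r\le N-r$, so that $\rho=r$. If the type is not listed in Theorem \ref{thm:main}, it has an obstructing pair by Proposition \ref{prop:neg3} or \ref{prop:neg4}. Lemma \ref{lem:obstruct} then gives Theorem \ref{thm:negative} and the necessity in Theorem \ref{thm:main}.

We prove that the listed types are smooth by induction on $N$. We may again assume $0<r\le N-r$. Deleting a basis vector from a listed type gives a listed type. The only case that needs comment is the one in which $\rho$ drops from $4$ to $3$. There $N=8$, so condition (3) forces some $r_\alpha\ge2$, and there are at most $6$ blocks. Thus $\Omega'\to\cA'$ is smooth for every choice of the block $\alpha$ in \S\ref{sec:deletion}.

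By Lemma \ref{lem:monomial}, it suffices to prove smoothness at a monomial point. By Propositions \ref{prop:deletion} and \ref{prop:reduction}, this follows if some block $\alpha$ has $r_\alpha>r$ or $\dim V\le s+1$. So assume that all $r_\alpha\le r$. Recall that $s\le r-r_\alpha$.
\begin{itemize}
\item If $r\le2$, take any block. If $r=3$ and some $r_\alpha\ge2$, take that block. In both cases $s\le1$, and Proposition \ref{prop:small} applies.
\item If $r\ge4$, then $N\ge8$, so some $r_\alpha\ge2$. For this block, condition (3) gives $\sum_{\beta\ne\alpha}\min(r_\beta,2)\le5$, and Proposition \ref{prop:small} applies.
\item If $r=3$, all $r_\alpha=1$ and $N=6$, then Proposition \ref{prop:small} applies to every block.
\item If $r=3$, all $r_\alpha=1$ and $N\in\{7,8\}$, take an element that is not bad. If there is none, smoothness at the point is Proposition \ref{prop:exceptional}. \qedhere
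\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PGL}]
The case $n=0$ is trivial. For $n\ge1$, apply Theorem \ref{thm:main} with all $r_\alpha=r$. Then $\rho=r$, and for $r\ge4$ condition (3) reads $2(n+1)\le7$, that is, $n\le2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Co21} D.~Corey, \emph{Initial degenerations of Grassmannians}, Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem{CL22} D.~Corey and D.~Luber, \emph{The Grassmannian of $3$-planes in $\mathbb{C}^8$ is sch\"on}, arXiv:2206.14993.

\bibitem{DRS10} J.~De Loera, J.~Rambau and F.~Santos, \emph{Triangulations}, Algorithms and Computation in Mathematics 25, Springer, 2010.

\bibitem{Fa01} G.~Faltings, \emph{Toroidal resolutions for some matrix singularities}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 157--184.

\bibitem{FG06} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

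\bibitem{Gr09} B.~Gr\"unbaum, \emph{Configurations of points and lines}, Graduate Studies in Mathematics 103, Amer. Math. Soc., 2009.

\bibitem{KT06} S.~Keel and J.~Tevelev, \emph{Geometry of Chow quotients of Grassmannians}, Duke Math. J. \textbf{134} (2006), 259--311.

\bibitem{La99} L.~Lafforgue, \emph{Pavages des simplexes, sch\'emas de graphes recoll\'es et compactification des $\PGL_r^{n+1}/\PGL_r$}, Invent. Math. \textbf{136} (1999), 233--271.

\bibitem{La01} L.~Lafforgue, Erratum to \cite{La99}, Invent. Math. \textbf{145} (2001), 619--620.

\bibitem{La03} L.~Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

\bibitem{Lu08} M.~Luxton, \emph{The log canonical compactification of the moduli space of six lines in $\mathbb{P}^2$}, Ph.D. thesis, University of Texas at Austin, 2008.

\bibitem{Mu03} K.~Murota, \emph{Discrete convex analysis}, SIAM, 2003.

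\bibitem{Sc03} A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Vol.~B, Springer, 2003.

\end{thebibliography}

\end{document}
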